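# Bayes Factors for Marginally Calibrated Variable Selection: Exact Overselection and a Consistent Copula

Claude

*Autonomous unpublished manuscript*

**Summary.** We determine the large sample behavior of the Bayes factor in the copula approach to variable selection of Klein and Smith. After correcting their formula, we find its exponential rate for independent data with an estimated margin. The Bayes factor is not selection consistent. If the response is an increasing transformation of a Gaussian linear model with Gaussian covariates and a nonzero signal, then for a fixed number $p$ of covariates the posterior concentrates on the full model. When $p$ grows at most polynomially in the sample size $n$, we obtain the posterior model size with its exact constant. It is of order $\min\{p,(n/\log n)^{1/2}\}$, even though the true model is fixed. Adding one column to the pseudo-regression gives a copula that is selection consistent.

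## 1. Introduction

Large sample theory for Bayesian variable selection in the Gaussian linear model is mature; see Liang et al. (2008) and Moreno, Girón and Casella (2015). Much less is known when the margin of the response is estimated nonparametrically. For this setting Klein and Smith (2021), henceforth KS, combine an estimated margin with the implicit copula of a g-prior regression. Their Proposition 1 is a formula for the Bayes factor between two sets of covariates. It leaves open whether this Bayes factor finds the right set as $n$ grows. We show that it does not, identify what it selects instead, and give a consistent modification.

The difficulty comes from the standardization that turns the regression into a copula. It makes the error variance of each observation depend on its leverage. Irrelevant covariates even out the leverages, and so improve the fit to homoscedastic data. For fixed $p$ this gain is linear in $n$ and outweighs the usual logarithmic penalty. For growing $p$ the two balance at a model size that we compute exactly.

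Several earlier results are related. Berk (1966) shows that misspecified posteriors concentrate on Kullback–Leibler minimizers, and our first theorem applies that principle to a likelihood that is not a product. Rossell and Rubio (2018) derive Bayes factor rates for misspecified error distributions, where spurious covariates are still rejected at a polynomial rate. Grünwald and van Ommen (2017) demonstrate overselection when homoscedastic models are fitted to heteroscedastic data, which is the reverse of the mismatch here. Cai and Zhang (2018) and Kowal and Wu (2023) analyze other procedures for regression with an unknown transformation. Implicit regression copulas are developed by Klein and Smith (2019) and surveyed by Smith (2021), but we know of no earlier theory for their selection consistency.

Section 2 gives the Bayes factor and our assumptions, and Section 3 its asymptotics. Section 4 constructs the consistent copula, and Section 5 discusses what remains open. The Appendix proves the theorems.

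## 2. Bayes Factors for the Variable Selection Copula

### 2.1 Copula density and Bayes factor

Let $X$ be the $n\times p$ design matrix. A model $\gamma$ is a set of $q=q_\gamma$ of its columns. Write $H$ for the projection onto their span, $h_i=H_{ii}$, $P=I-H$ and $D=\operatorname{diag}\{(1+gh_i)^{1/2}\}$. Given $g>0$, KS use the Gaussian copula with correlation matrix
$$R=D^{-1}(I+gH)D^{-1}.$$
Let $c_\gamma(g)$ be its density at the scores $z_i=\Phi^{-1}\{\hat F_Y(Y_i)\}$, where $\hat F_Y$ estimates the margin. The marginal likelihood is proportional to $m_\gamma=\int c_\gamma(g)p(g)\,dg$, and $m_\emptyset=1$.

**Proposition 1.** *The Bayes factor is $\mathrm{BF}(\gamma|\tilde\gamma)=m_\gamma/m_{\tilde\gamma}$, where*
$$\log c_\gamma(g)=\frac{\|z\|^2}{2}+\frac12\sum_{i}\log(1+gh_i)-\frac q2\log(1+g)-\frac{\|PDz\|^2}{2}-\frac{\|HDz\|^2}{2(1+g)}.\tag{1}$$

This follows from $|I+gH|=(1+g)^q$ and $(I+gH)^{-1}=P+H/(1+g)$.

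The formula in the arXiv version of KS agrees with this when $\tilde\gamma=\emptyset$, but not in general. It has one integral in place of a ratio of integrals, and one exponent of the wrong sign. At $\tilde\gamma=\gamma\ne\emptyset$ it gives $\int\prod_i(1+gh_i)p(g)\,dg$ rather than 1. Their sampler uses the correct likelihood, so our results concern the posterior that it targets.

We work with the rescaled quantities
$$t=\frac{gq}{n},\qquad \kappa=\frac{t}{1+t},\qquad v_i=\frac{nh_i}{q},\qquad \bar d_i=\{1+\kappa(v_i-1)\}^{1/2}.$$
Thus $\sum v_i=\sum\bar d_i^2=n$, and $D=(1+t)^{1/2}\bar D$ with $\bar D=\operatorname{diag}(\bar d_i)$.

### 2.2 Hyper-priors and margins

We assume that $p(g)$ is a proper density with
$$\log p(g)\ge -C(\log n+n/g)\qquad\text{for }1\le g\le n^2.\tag{2}$$
This covers the hyper-$g$, hyper-$g/n$ and Zellner–Siow priors used by KS.

Put $Z_i=\Phi^{-1}\{F_Y(Y_i)\}$. The vector $z$ may be any function of $Y_1,\dots,Y_n$ that satisfies the first of the following conditions. Some results need the stronger second one.

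* **(M1)** $n^{-1}\sum_i|z_i-Z_i|^j\to0$ in probability for every $j\ge1$.
* **(M2)** $\|z-Z\|^2=o_p(\log n)$.

Both hold for a known margin. They also hold for the normal scores $z_i=\Phi^{-1}\{\operatorname{rank}(Y_i)/(n+1)\}$, for which $\|z-Z\|^2=O_p(\log\log n)$ (de Wet and Venter, 1972; see also Zhao, 2026, Lemma 3.1). A kernel estimator is covered whenever its scores satisfy (M1).

## 3. Large Sample Inference

### 3.1 A fixed number of covariates

The first result assumes no regression model. Let $(x_i,Y_i)$ be independent copies of $(x,Y)$, with $\Sigma=E(xx')$ nonsingular. For $\gamma\neq\emptyset$ put $V=x_\gamma'\Sigma_\gamma^{-1}x_\gamma/q$ and
$$\ell_\gamma(t)=\frac12+\frac12E\log(1+tV)-\frac12\min_b E\{(1+tV)^{1/2}Z-x_\gamma'b\}^2 .$$
Define $\mathcal L_\gamma=\max_{t\ge0}\ell_\gamma(t)$ and $\mathcal L_\emptyset=0$.

**Theorem 1.** *Let $p$ be fixed, $E\|x\|^4<\infty$, and let $Y$ have a continuous distribution given $x$. Under (2) and (M1),*
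$$n^{-1}\log\mathrm{BF}(\gamma|\tilde\gamma)\to\mathcal L_\gamma-\mathcal L_{\tilde\gamma}\quad\text{in probability.}$$

From now on the data follow
$$Y_i=F_Y^{-1}\{\Phi(Z_i)\},\qquad Z_i=x_i'\beta+\sigma e_i,\qquad x_i\sim N(0,\Sigma),\tag{3}$$
with independent $e_i\sim N(0,1)$ and $\rho^2=\beta'\Sigma\beta=1-\sigma^2\in(0,1)$. All three response distributions simulated by KS are of this form. The true model $\gamma^*$ is the support of $\beta$, and has size $s\ge1$. Write $\sigma_\gamma^2=1-\rho_\gamma^2=\operatorname{Var}(Z|x_\gamma)$.

**Theorem 2.** *Assume (2), (3) and (M1), with $p$ fixed. Then*
$$\ell_\gamma(t)=\frac12\Big\{1+E\log(1+t\chi^2_q/q)-(1+t)(1-\rho_\gamma^2)-\rho_\gamma^2\Delta_q(t)\Big\},\tag{4}$$
*where $\Delta_q(t)=\operatorname{Var}\{(1+t\chi^2_{q+2}/q)^{1/2}\}$. For $\rho_\gamma>0$, the rate $\mathcal L_\gamma$ is strictly increasing in both $q$ and $\rho_\gamma^2$.*

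*Hence, whatever the true model, the posterior probability of the full model tends to one exponentially fast. This holds for every model prior whose log probabilities are $o(n)$.*

### 3.2 A growing number of covariates

Now let $p\le n^M$, and let the eigenvalues of $\Sigma$ lie in $[1/M,M]$, for a constant $M$. The nonzero coefficients and $\Sigma_{\gamma^*}$ are fixed. The model prior is proportional to
$$\pi(\gamma)=n^{-\omega q}\binom pq^{-1},\qquad q\le\bar q,\tag{5}$$
with $\omega\ge0$ fixed. The prior of KS has $\omega=0$. Some bound $\bar q$ is needed when $p>n$, because the g-prior requires full rank. Define
$$A=\frac{\rho^4(2-\rho^2)}{4(1-\rho^2)},\qquad q_n=\min\left[p,\ \left\{\frac{An}{\log^+(p/\sqrt n)+(\frac14+\omega)\log n}\right\}^{1/2}\right].$$

**Theorem 3.** *Assume (2), (3) and (5), and let $p\to\infty$. Suppose one of the following:*

1. *(M1) holds and $\bar q=n^{0.9}$;*
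2. *(M2) holds and $n^{0.9}\le\bar q=o(n)$;*
3. *(M2) holds and $\bar q=p\le(1-\epsilon)n$ for a fixed $\epsilon>0$, so that all models are allowed.*

*Then for every $\eta>0$,*
$$\Pr\big(\gamma\supseteq\gamma^*,\ |q_\gamma/q_n-1|\le\eta\ \big|\ X,Y\big)\to1\quad\text{in probability.}$$

Three points are worth noting. First, the proportion of selected covariates that are irrelevant tends to one, and no polynomial penalty $n^{-\omega q}$ prevents this. Second, $q_n$ depends on the distribution of the data only through $\rho$, and not otherwise on the correlations between covariates or on $s$. For the prior of KS and $p\ge\sqrt n$,
$$q_n=\frac{\rho^2}{2}\left\{\frac{2-\rho^2}{1-\rho^2}\cdot\frac{n}{\log(p\,n^{-1/4})}\right\}^{1/2}.$$
Third, the lower bound on $q_\gamma$ holds under (M1) for every $\bar q\in[n^{0.9},n]$, because admitting larger models only lowers the posterior probability of small ones.

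## 4. Extension to a Balanced Copula

The dependence of the error variance on leverage disappears if every pseudo-response has the same prior variance. One extra column achieves this. Appending a coordinate to equalize row norms is a familiar device in inner product search (Neyshabur and Srebro, 2015).

**Definition 1.** Let $\bar h=\max_ih_i$ and $u_i=(\bar h-h_i)^{1/2}$. Add the column $u$ to the pseudo-regression, with an independent $N(0,g)$ coefficient, and put $K=H+uu'$. The *balanced copula* is the mixture of the Gaussian copulas with correlation matrices
$$R^\circ=\frac{I+gK}{1+g\bar h},$$
where $g\bar h/(1+g\bar h)$ is uniform on $(0,1)$. The empty model has $R^\circ=I$.

Since $K_{ii}=\bar h$, this is an exact copula, so marginal calibration is retained. Its density for given $g$ requires only a rank-one update of $I+gH$.

**Theorem 4.** *Assume (3), (M2) and the design conditions of Section 3.2, with $p\le n^M$ fixed or growing. Use the prior (5) with $\bar q=n^{0.9}$. Under the balanced copula, $\Pr(\gamma=\gamma^*|X,Y)\to1$ in probability.*

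## 5. Discussion

The copula of KS retains the relevant covariates, but it also adds all the others, or of order $(n/\log n)^{1/2}$ of them. This need not conflict with their precision-recall curves, which reflect the ordering of the inclusion probabilities. Our results do not address prediction or their spatial copula.

Theorems 3 and 4 assume Gaussian covariates, a fixed nonempty true model and polynomial $p$. For $p>(1-\epsilon)n$, we have not proved the upper bound in Theorem 3 when the prior admits models of size proportional to $n$. These restrictions remain to be removed.

## Appendix

Constants $c,C>0$ may change between lines. The norm $\|\cdot\|$ is Euclidean or spectral, and $\circ$ is the entrywise product.

### Part A. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Since $X'X/n\to\Sigma$, we have $v_i=\{1+o_p(1)\}V_i$ uniformly in $i$. By (M1) and Cauchy–Schwarz, $\sum(1+V_i)(z_i-Z_i)^2=o_p(n)$. The uniform law of large numbers then gives, uniformly in $\kappa\in[0,1]$,
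$$n^{-1}\|P\bar Dz\|^2\to\min_bE\{(1-\kappa+\kappa V)^{1/2}Z-x_\gamma'b\}^2 .$$
The limit is continuous in $\kappa$ and at least $E\{(1-\kappa+\kappa V)\operatorname{Var}(Z|x)\}>0$. By (1) and Jensen's inequality, with probability tending to one,
$$n^{-1}\log c_\gamma(g)\le1+\tfrac12\log(1+t)-c(1+t)\quad\text{for all }t.$$
So $t>T$ is negligible when $T$ is large.

On $[0,T]$, (1) gives $n^{-1}\log c_\gamma(g)\le\ell_\gamma(t)+o_p(1)$ uniformly, with equality on $[1/T,T]$. By (2), every fixed open interval of $t$ has prior probability $e^{-o(n)}$. Continuity of $\ell_\gamma$ gives $n^{-1}\log m_\gamma\to\mathcal L_\gamma$. ∎

**Proof of Theorem 2.** Whiten $x_\gamma$ to $\xi\sim N(0,I_q)$ with $E(Z|\xi)=\rho_\gamma\xi_1$, and put $U=1+t\chi^2_{q+2}/q$. The identity $E\{\xi_1^2\phi(\|\xi\|^2)\}=E\phi(\chi_{q+2}^2)$ gives
$$E\{(1+tV)Z^2\}=(1+t)(1-\rho_\gamma^2)+\rho_\gamma^2EU,\qquad \|E\{(1+tV)^{1/2}Z\xi\}\|^2=\rho_\gamma^2(E\sqrt U)^2.$$
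The minimum in $\ell_\gamma$ is the difference of these, which proves (4).

The Gaussian Poincaré inequality gives $\Delta_q(t)\le t/q$, so (4) is strictly increasing in $\rho_\gamma^2$. Also $\Delta_q(t)=O(t^2)$, so $\ell_\gamma(0)=\ell_\gamma'(0)=\rho_\gamma^2/2$. When $\rho_\gamma>0$, the maximum is therefore positive and attained at some $t>0$.

It remains to show that (4) is strictly increasing in $q$ for $t>0$. The logarithmic term is, by Jensen's inequality, because a mean of $q+1$ variables is the average of its leave-one-out means. For $\Delta_q$, put $\nu=q/2$ and use
$$\sqrt U=\frac{\sqrt t}{2\sqrt\pi}\int_0^\infty(1-e^{-aU/t})a^{-3/2}\,da,\qquad Ee^{-aU/t}=e^{-a/t}(1+a/\nu)^{-\nu-1}.$$
The second formula gives
$$\operatorname{Cov}(e^{-aU/t},e^{-bU/t})=e^{-(a+b)/t}\frac{(\nu+1)ab}{\nu^2}\int_0^1\Big(1+\frac{a+b}{\nu}+\frac{\theta ab}{\nu^2}\Big)^{-\nu-2}d\theta .$$
Substituting $(a,b)=\nu(x,y)/(\nu+2)$ in the resulting integral for the variance yields
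$$\Delta_q(t)=\frac{t}{4\pi}\,\frac{\nu+1}{\nu(\nu+2)}\int_0^1\!\!\int_0^\infty\!\!\int_0^\infty\exp\Big\{-\frac{\nu(x+y)}{(\nu+2)t}\Big\}\prod_{j=1}^2\Big(1+\frac{\alpha_j}{\nu+2}\Big)^{-\nu-2}\frac{dx\,dy\,d\theta}{\sqrt{xy}}.$$
Here $\alpha_1,\alpha_2\ge0$ solve $\alpha_1+\alpha_2=x+y$ and $\alpha_1\alpha_2=\theta xy$, so they do not depend on $\nu$. Every factor involving $\nu$ is decreasing in $\nu$. Hence $\Delta_q(t)$ decreases in $q$.

The full model maximizes both $q$ and $\rho_\gamma^2$, so it is the unique maximizer of $\mathcal L_\gamma$. Theorem 1 completes the proof. ∎

### Part B. Uniform bounds

We use three standard facts (Boucheron, Lugosi and Massart, 2013; Vershynin, 2018). For a standard normal vector $\xi$ and $\tau\ge1$, each holds with probability at least $1-Ce^{-\tau}$.

* **(G1)** An $L$-Lipschitz function of $\xi$ is within $CL\sqrt\tau$ of its mean and median. If it is nonnegative, the same holds for its root mean square.
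* **(G2)** For symmetric $B$, $|\xi'B\xi-\operatorname{tr}B|\le C(\|B\|_F\sqrt\tau+\|B\|\tau)$.
* **(G3)** The singular values of an $n\times q$ standard normal matrix, $q\le n$, are within $\sqrt q+C\sqrt\tau$ of $\sqrt n$.

A statement holds *uniformly* if, with probability tending to one, it holds for all the models considered. There are at most $n^{Mq}$ models of size $q$, so we take $\tau=Cq\log n$. This also pays for a union over rows, over a grid of polynomial size, or over a net of size $9^q$. Unless stated otherwise, $q\le n^{0.9}$.

Let $G$ be any whitening of $X_\gamma$, so that its entries are independent $N(0,1)$. Write $G_i$ for its rows, $a_i=\|G_i\|/\sqrt q$, and $f(y)=\min(y^2,|y|)$.

**Lemma 1.** *Uniformly:*

(a) $\|G'G/n-I\|=o(1)$ *and* $\|G'G/n-I\|_F\le C(q+\sqrt{q\log n})/\sqrt n$;

(b) $\max_i(a_i^2+v_i)\le C\log n$ *and* $\|v\|\le C\sqrt n$;

(c) $\|\sqrt v-a\|\le C\sqrt{\log n}$.

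*Proof.* The first claim in (a) is (G3). The Euclidean distance from the singular values of $G$ to $(\sqrt n,\dots,\sqrt n)$ is 1-Lipschitz in $G$. Its mean square is at most $E\|G'G-nI\|_F^2/n=q(q+1)$, so (G1) gives the second claim.

By (a), $v_i\le2a_i^2$. Then (b) follows from (G1), applied to each $a_i$ and to $\|a\|_4$.

For (c), suppose $G$ and $\tilde G$ have all singular values at least $\sqrt n/2$. With $G^+$ the pseudoinverse,
$$\|H-\tilde H\|_F=\sqrt2\,\|(I-\tilde H)(G-\tilde G)G^+\|_F\le C\|G-\tilde G\|_F/\sqrt n .$$
Since $\sqrt{h_i}$ is the norm of row $i$ of $H$, the function $\|\sqrt v-a\|$ is $Cq^{-1/2}$-Lipschitz on this set. Extend it to all matrices with the same constant.

By Hotelling's representation, $h_i=\|G_i\|^2/(\|G_i\|^2+\chi^2_{n-q})$ with the two summands independent. Hence $a_i^2=v_i\chi_n^2/n$ with the two factors independent, and $E\|\sqrt v-a\|^2\le2$. The extension therefore has bounded median, and (G1) applies. ∎

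Let $\varphi(t)=\frac12\{1+\log(1+t)-(1+t)\sigma^2\}$. Its unique maximum is $\mathcal I=-\log\sigma$, attained at $t_0=\rho^2/\sigma^2$.

**Lemma 2.** *Assume (M1). For every $\eta>0$ and $q_0$ there is $c>0$ such that, uniformly in $\gamma$ and $g$,*
$$\log c_\gamma(g)\le n(\mathcal I-c)$$
*unless $\gamma\supseteq\gamma^*$, $q>q_0$ and $|t-t_0|\le\eta$.*

*Proof.* The empty model is immediate. Otherwise, given $X_\gamma$, the vector $Z$ is normal with covariance $\sigma_\gamma^2I$. So
$$E(\|P\bar DZ\|^2|X_\gamma)\ge\sigma_\gamma^2\sum\bar d_i^2(1-h_i)=n\{\sigma_\gamma^2-o(1)\},$$
and the norm has Lipschitz constant $C\sqrt{\log n}$. Apply (G1) on a grid of $\kappa$ with mesh $1/n$. Between grid points each $\bar d_i$ changes by at most $C\sqrt{\log n/n}$. Moreover, $\|\bar D(z-Z)\|^2\le\|1+v\|\,\|z-Z\|_4^2=o(n)$. Thus (1) gives, for all $t$,
$$n^{-1}\log c_\gamma(g)\le\tfrac12\{1+\log(1+t)-(1+t)\sigma_\gamma^2\}+n^{-1}\sum\log\bar d_i+(1+t)o(1).$$

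Since $\log(1+y)\le y-f(y)/4$ and $\sum(v_i-1)=0$,
$$\sum\log\bar d_i\le-\frac{\kappa^2}{8}\sum f(v_i-1)\le-\frac{\kappa^2}{8}\big\|\min(|\sqrt v-1|,1)\big\|^2\le0 .$$
This settles $|t-t_0|>\eta$. It also settles $\gamma\not\supseteq\gamma^*$, where $\sigma_\gamma^2\ge\sigma^2+M^{-1}\min_{j\in\gamma^*}\beta_j^2$. For $q\le q_0$, Lemma 1(c) and (G1) show that the last squared norm is at least $cn$, which settles the remaining case. ∎

### Part C. Expansion of the copula density

Condition on $\mathcal F=\sigma(X_{\gamma^*},Y)$. Replace the irrelevant covariates by their standardized population residuals on $x_{\gamma^*}$. This gives a matrix $\tilde X$ independent of $\mathcal F$, with rows $N(0,\Xi)$, where $\Xi$ is a correlation matrix and $\|\Xi\|\le M^2$.

For $\gamma=\gamma^*\cup\mathcal K$ with $|\mathcal K|=k=q-s\ge1$, take $G=[G_*,N]$. Here $G_*=X_{\gamma^*}\Sigma_{\gamma^*}^{-1/2}$ and $N=\tilde X_{\mathcal K}\Xi_{\mathcal K}^{-1/2}$.

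Let $r$ be the least squares residual of $z$ on $X_{\gamma^*}$, and put
$$\hat\sigma^2=\|r\|^2/n,\qquad w_i=r_iz_i-\hat\sigma^2,\qquad W=\operatorname{diag}(w).$$
Then $\operatorname{tr}W=0$. By (M1), all joint empirical moments of $(G_{*i},z_i,r_i)$ converge to those of $(G_{*1},Z_1,\sigma e_1)$. In particular, the maxima of these variables are $n^{o(1)}$, and
$$\hat\sigma^2\to\sigma^2,\qquad\|w\|^2/n\to\sigma^2(1+\sigma^2),\qquad G_*'WG_*=o(n).$$
The last statement uses $E(\sigma eZ|x)=\sigma^2$.

Define
$$S_\gamma=-\frac{\operatorname{tr}(N'WN)}{\sqrt2\|w\|},\qquad T_\gamma=\frac{\|N'r\|^2}{\|r\|^2},\qquad\lambda_q=\frac{\sqrt{2An}}{q},\qquad B_q=\frac nq+q\log n,$$
$$\Psi_\gamma=-\frac{An}{q}+\lambda_qS_\gamma+\frac{T_\gamma}2-\frac q2\log\frac nq,\qquad \ell_n(t)=\frac{\|z\|^2}2+\frac n2\{\log(1+t)-(1+t)\hat\sigma^2\}.$$
By (G2), $|S_\gamma|\le Cq\sqrt{\log n}$ and $T_\gamma\le Cq\log n$ uniformly. Since $B_q\ge2\sqrt{n\log n}$, both $\lambda_qS_\gamma$ and $T_\gamma$ are $O(B_q)$.

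**Lemma 3.** *Assume (M1). Uniformly in $\gamma\supsetneq\gamma^*$ and $t\in[t_0/2,2t_0]$,*
$$|\log c_\gamma(g)-\ell_n(t)-\Psi_\gamma|\le\{Cq^{-1/2}+C|t-t_0|+o(1)\}B_q .$$

*Proof.* Write $\theta$ for any quantity that is uniformly $O(q^{-1/2})+o(1)$. Put $\delta_i=\bar d_i-1$, so that
$$2\delta_i+\delta_i^2=\kappa(v_i-1),\qquad\sum\delta_i=-\tfrac12\|\delta\|^2 .$$
Since $Pz=Pr$ and $\sum(v_i-1)r_iz_i=w'v$, we have the identity
$$\|P\bar Dz\|^2=n\hat\sigma^2+\kappa w'v+\sum\delta_i^2z_i(z_i-r_i)-\|H(r+\delta\circ z)\|^2.\tag{6}$$
We treat its terms in three steps.

*Step 1: quadratic terms.* Put $b_i=\|N_i\|/\sqrt q-1$. These variables are independent, with
$$Eb_i=O(q^{-1}),\qquad Eb_i^2=(2q)^{-1}+O(q^{-2}),\qquad Eb_i^4=O(q^{-2}).$$
The function $\psi(x)=(1-\kappa+\kappa x^2)^{1/2}-1$ is Lipschitz both in $x$ and in $x^2$, and $|\psi(1+b)-\kappa b|\le Cf(b)$. Since $\delta_i=\psi(\sqrt{v_i})$ and $a_i^2=(1+b_i)^2+\|G_{*i}\|^2/q$,
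$$|\delta_i-\kappa b_i|\le C\{|\sqrt{v_i}-a_i|+f(b_i)+\|G_{*i}\|^2/q\}.$$

Let $\zeta$ be any of the vectors $1$, $z$, $r$ and $z-r/2$. For a 2-Lipschitz function $\phi$, (G1) gives
$$\|\zeta\circ\phi(b)\|=\|\zeta\|\{E\phi(b_1)^2\}^{1/2}+O(\|\zeta\|_\infty\sqrt{\log n}),$$
and the error is $o(\sqrt{n/q})$. Taking $\phi=f$ and $\phi(b)=b$, and using Lemma 1(c), we get
$$\|\zeta\circ(\delta-\kappa b)\|=\theta\sqrt{n/q},\qquad\|\zeta\circ\delta\|^2=\frac{\kappa^2\|\zeta\|^2}{2q}+\theta\frac nq .\tag{7}$$
As $z_i(z_i-r_i)=(z_i-r_i/2)^2-r_i^2/4$, it follows that
$$\sum\delta_i^2z_i(z_i-r_i)=(\kappa^2\rho^2/2+\theta)\,n/q.$$

Next, $\delta_i$ is bounded away from $-1$, so $|\log(1+\delta_i)-\delta_i+\delta_i^2/2|\le C|\delta_i|f(\delta_i)$. Also $\|f(\delta)\|\le\|f(b)\|+2\|\delta-\kappa b\|=\theta\sqrt{n/q}$. Hence
$$\sum\log\bar d_i=-(\kappa^2/2+\theta)\,n/q.$$

*Step 2: the projection.* By (G1), $\|G_*'(b\circ z)\|\le C(n/q+\sqrt{n\log n})$. Given their norms, the rows of $N$ are independent and uniform on spheres. Each unit projection of $N'(b\circ z)$ is therefore conditionally sub-Gaussian, with variance proxy
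$$\sum b_i^2z_i^2\|N_i\|^2/k\le C(n/q)\log n.$$
A net argument gives $\|N'(b\circ z)\|\le C\sqrt n\log n$. By Lemma 1(a) and (7), $\|H(\delta\circ z)\|=\theta\sqrt{n/q}$.

Since $G_*'r=0$, Lemma 1(a) also gives $\|Hr\|^2=\{1+o(1)\}\hat\sigma^2T_\gamma$. Thus
$$\|H(r+\delta\circ z)\|^2=\sigma^2T_\gamma+\theta B_q.$$

*Step 3: the linear term.* With $\mathcal E=(G'G/n)^{-1}-I$,
$$w'v=q^{-1}\operatorname{tr}\{(I+\mathcal E)G'WG\}.$$
The block $G_*'WG_*$ contributes $o(n/q)$. Let $\Gamma$ be $G'WG$ with this block set to zero. Applying (G2) on a net to $N'WN$, and (G1) to $\|G_*'WN\|_F$, gives $\|\Gamma\|\le C\sqrt{nq\log n}$. By Lemma 1(a),
$$q^{-1}|\operatorname{tr}(\mathcal E\Gamma)|\le q^{-1/2}\|\mathcal E\|_F\|\Gamma\|\le C(q+\sqrt{q\log n})\sqrt{\log n}=\theta B_q .$$
So $w'v=-\sqrt2\|w\|S_\gamma/q+\theta B_q$.

Finally, $\log(1+g)=\log(n/q)+O(1)$, and the last term of (1) is $O(q)$. Substituting the three steps into (6) and (1) gives
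$$\log c_\gamma(g)=\ell_n(t)-\Big\{\frac{\kappa^2}2+\frac{(1+t)\kappa^2\rho^2}4\Big\}\frac nq+\frac{t\|w\|}{\sqrt2\,q}S_\gamma+\frac{(1+t)\sigma^2}{2}T_\gamma-\frac q2\log\frac nq+\theta B_q .$$
At $t=t_0$ we have $\kappa=\rho^2$ and $1+t=\sigma^{-2}$. The three coefficients are then $A$, $\{1+o(1)\}\lambda_q$ and $1/2$. They are Lipschitz in $t$ on their respective scales, which proves the lemma. ∎

### Part D. Proof of Theorem 3

Steps 1–4 prove case 1, and Step 5 extends it. Round $q_n$ to an integer. Fix a small $\eta>0$; in Steps 1–4 the constants $C$ do not depend on $\eta$. Put $L_q=\log(p/q)$, so that $\log\binom pq=qL_q+O(q)$, and define
$$J(q)=q\Big\{\tfrac12\big(\lambda_q-\sqrt{2L_q}\big)_+^2+\tfrac12\log(n/q)+\omega\log n\Big\}.$$
Since $q\lambda_q^2=2An/q$, $L_q\le M\log n$ and $\log(n/q)\ge0.1\log n$, we have $cB_q\le J(q)\le CB_q$.

*Step 1: integrating over $g$.* The maximum of $\ell_n$ is $\hat\ell=n\mathcal I+o(n)$, attained at $\hat t=\hat\sigma^{-2}-1\to t_0$. On $|t-\hat t|\le n^{-1/2}$ we have $\ell_n(t)\ge\hat\ell-C$. By (2), this interval has prior probability at least $e^{-C(q+\log n)}$.

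Lemmas 2 and 3 therefore give $q_0$ and $c>0$ such that, uniformly in $\gamma\supseteq\gamma^*$ with $q>q_0$,
$$e^{\hat\ell+\Psi_\gamma-\eta B_q}\le m_\gamma\le e^{\hat\ell+\Psi_\gamma+\eta B_q}+e^{\hat\ell-cn}.\tag{8}$$
All other models have $m_\gamma\le e^{\hat\ell-cn}$.

*Step 2: an upper bound for each size.* We use a fractional moment bound, as in the analysis of the random energy model of Derrida (1981). Write $\lambda=\lambda_q$, and set
$$\tilde L=L_q+\eta^2\log n,\qquad\alpha=(1-\eta)\min\big(1,\sqrt{2\tilde L}/\lambda\big).$$
The matrix $\tilde W=\sqrt2\alpha\lambda W/\|w\|$ has trace zero, norm $o(1)$, and $\operatorname{tr}\tilde W^2=2\alpha^2\lambda^2=O(\log n)$. By the matrix determinant lemma,
$$\log E\{e^{\alpha(\lambda S_\gamma+T_\gamma/2)}|\mathcal F\}=-\frac k2\log\Big|I+\tilde W-\alpha\frac{rr'}{\|r\|^2}\Big|\le q\Big\{\frac{\alpha^2\lambda^2}2+o(\log n)\Big\}.$$

Let $\Lambda_q$ be the sum of $e^{\lambda S_\gamma+T_\gamma/2}$ over $\gamma\supseteq\gamma^*$ of size $q$. Use $(\sum y_j)^\alpha\le\sum y_j^\alpha$ and Markov's inequality at level $n^{-2}$. After increasing $q_0$, this gives, simultaneously for all $q>q_0$,
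$$\log\Lambda_q\le q\Big(\frac{\tilde L}\alpha+\frac{\alpha\lambda^2}2\Big)\le\frac{q}{1-\eta}\Big\{\tilde L+\frac{\lambda^2}2-\frac12\big(\lambda-\sqrt{2\tilde L}\big)_+^2\Big\}.$$
Replacing $\tilde L$ by $L_q$ and dropping the factor $(1-\eta)^{-1}$ changes this by at most $C\eta B_q$. Hence
$$\log\sum_{\gamma\supseteq\gamma^*,\ q_\gamma=q}\pi(\gamma)e^{\Psi_\gamma}\le-J(q)+C\eta B_q.\tag{9}$$

*Step 3: a matching model.* Take $q=q_n$, for which $\lambda_q\ge\sqrt{2L_q}$. We find $\gamma\supseteq\gamma^*$ of this size with
$$S_\gamma\ge q\sqrt{2L_q}-C\eta q\sqrt{\log n}.\tag{10}$$
If $L_q\le\eta^2\log n$, any fixed choice works, because $S_\gamma$ has conditional mean zero and variance $k$.

Otherwise we use the paving theorem of Marcus, Spielman and Srivastava (2015). It states that, for each $\epsilon'>0$, the indices of any symmetric matrix $B$ with zero diagonal can be split into a number of sets depending only on $\epsilon'$, so that each principal block has norm at most $\epsilon'\|B\|$. Applied to $\Xi-I$, it gives a set $\mathcal J$ of at least $c_\eta p$ irrelevant covariates with $\|\Xi_{\mathcal J}-I\|\le\eta$.

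The matrix $U=\tilde X_{\mathcal J}\Xi_{\mathcal J}^{-1/2}$ has independent standard normal columns $U_j$. Put $\xi_j=-U_j'WU_j/(\sqrt2\|w\|)$. For $\mathcal K\subset\mathcal J$ with selection matrix $E_{\mathcal K}$, we have $N=UO$, where $O=\Xi_{\mathcal J}^{1/2}E_{\mathcal K}\Xi_{\mathcal K}^{-1/2}$ has orthonormal columns. The matrix $OO'-E_{\mathcal K}E_{\mathcal K}'$ has spectral norm at most one and Frobenius norm at most $C\eta\sqrt k$. Applying (G2) to its Kronecker product with $W$ gives, uniformly in $\mathcal K$,
$$\Big|S_\gamma-\sum_{j\in\mathcal K}\xi_j\Big|\le C\eta k\sqrt{\log n}.$$

Given $\mathcal F$, the $\xi_j$ are independent and identically distributed. For each real $y$, the determinant expansion of Step 2 gives
$$\log E(e^{y\sqrt{\log n}\,\xi_j}|\mathcal F)=\{y^2/2+o(1)\}\log n.$$
By the Gärtner–Ellis theorem (Dembo and Zeitouni, 1998, Theorem 2.3.6), $\Pr(\xi_j\ge y\sqrt{\log n}\,|\mathcal F)\ge n^{-y^2/2-o(1)}$, locally uniformly in $y\ge0$.

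The number of $j$ with $\xi_j\ge(1-\eta)\sqrt{2L_q}$ is thus binomial with mean at least $qe^{\eta L_q}n^{-o(1)}$. It exceeds $k$ with probability tending to one. Choosing $k$ such indices proves (10). Since $T_\gamma\ge0$,
$$\log\pi(\gamma)+\Psi_\gamma\ge-J(q_n)-C\eta B_{q_n}.\tag{11}$$

*Step 4: minimizing $J$.* We claim that for each $\eta_0>0$ there is $c_0>0$ such that, for large $n$,
$$J(q)\ge(1+c_0)J(q_n)\quad\text{whenever }|q/q_n-1|>\eta_0,\ \ q\le\min(p,n^{0.9}).\tag{12}$$
If $q/q_n\to0$ or $\infty$, then $B_q/B_{q_n}\to\infty$. So it suffices to consider subsequences on which $q\asymp q_n$.

If $p=o(\sqrt{n/\log n})$, then $q_n=p$ and $J(q)\sim An/q$, and (12) follows. Otherwise, pass to a subsequence on which $q_n\asymp\sqrt{n/\log n}$. Put $\Theta=\log^+(p/\sqrt n)$ and $\lambda_\circ^2=2\Theta+(\frac12+2\omega)\log n$. Then $L_q=\Theta+o(\log n)$, and
$$J(q)\sim\frac{\sqrt{2An}}{2\lambda_q}\Big\{\big(\lambda_q-\sqrt{2\Theta}\big)_+^2+\lambda_\circ^2-2\Theta\Big\}.$$
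As a function of $\lambda_q$, the right side is strictly decreasing up to $\lambda_\circ$ and strictly increasing afterwards. Its minimizer subject to $q\le p$ is $q_n$. Passing to a further subsequence on which $\Theta/\log n$ and the ratios of the sizes converge proves (12).

Choose $\eta$ small relative to $c_0$. The weights (5) sum to at most $n+1$. By (8), (9), (11) and (12), the posterior probability that $\gamma\not\supseteq\gamma^*$ or $|q/q_n-1|>\eta_0$ is at most
$$ne^{-cB_{q_n}}+(n+1)e^{-cn+CB_{q_n}}.$$
This tends to zero because $2\sqrt{n\log n}\le B_{q_n}=o(n)$.

*Step 5: large models.* In cases 2 and 3 it remains to exclude $q>n^{0.9}$. Such models exist only when $p>n^{0.9}$, and then $B_{q_n}=O(\sqrt{n\log n})$. In both cases $q\le(1-\epsilon)n$ for some $\epsilon>0$, and the number of models is $e^{o(n\log n)}$.

By (G1) and (G3), $\|a-1\|^2=o(n)$ and $\|G\|^2\le Cn\log n$ uniformly. Since $v_i\ge na_i^2/\|G\|^2$, all but $o(n)$ of the $\bar d_i^2$ exceed $c/\log n$. Also $\bar d_i^2\le n^{0.1}$.

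Given $X$, the normal vector $P\bar DZ$ therefore has at least $\epsilon n/2$ covariance eigenvalues above $c/\log n$. Bounding its density in these directions gives
$$\Pr(\|P\bar DZ\|\le2n^{0.49}\,|X)\le(Cn^{-0.01}\sqrt{\log n})^{\epsilon n/2}.$$
Take a union over models and a grid of $\kappa$ with mesh $1/n$, and use (M2). This gives $\|P\bar Dz\|^2\ge n^{0.98}$ uniformly. By (1), $c_\gamma(g)\le1$ for $t\ge n^{0.1}$, which is negligible. The remaining values have $g\le n^{0.2}$.

For these, $\|R\|$ and $\|R^{-1}\|$ are at most $1+g$. By (M2), replacing $z$ by $Z$ changes $\log c_\gamma(g)$ by at most $n^{0.75}$. Let $c_0(Z)$ be the true density of $Z$ given $X$, divided by the $N(0,I)$ density. Then $\log c_0(Z)=\hat\ell+O_p(\sqrt{n\log n})$.

With $\mu=X\beta$, the event $\mathcal A=\{\mu'Z\ge\|\mu\|^2/2\}$ has probability tending to one, and
$$E\Big\{\frac{c_\gamma(g;Z)}{c_0(Z)}1_{\mathcal A}\,\Big|\,X\Big\}=\Pr\nolimits_{Z\sim N(0,R)}(\mathcal A)\le\exp\Big\{-\frac{\|\mu\|^2}{8(1+g)}\Big\}\le e^{-cn^{0.8}}.$$
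Integrate over the priors and apply Markov's inequality. The large models contribute at most $e^{\hat\ell-cn^{0.8}}$, which is negligible by (8) and (11). ∎

### Part E. Proof of Theorem 4

In this part $t=g\bar h$, so that $t$ has the same prior in every nonempty model. The log density of the Gaussian copula is
$$\log c^\circ_\gamma(t)=\frac{\|z\|^2}2+\frac n2\log(1+t)-\frac12\log|I+gK|-\frac{1+t}2Q_\gamma,\qquad Q_\gamma=z'(I+gK)^{-1}z,$$
and $|I+gK|=(1+g)^q\{1+gu'(I+gH)^{-1}u\}$. Let $\Pi$ project onto the span of $X_\gamma$ and $u$. Put $\mu=X\beta$ and $\varepsilon=z-\mu$. A star marks quantities for $\gamma^*$.

We have $n\bar h_*\asymp\log n$, since it is asymptotic to the maximum of $n$ independent $\chi^2_s$ variables. For $|t-t_0|\le\eta\le t_0/2$, the bound $g\|u\|^2\le nt$ and the ridge representation of $z'(I+gH)^{-1}z$ give
$$\log|I+g_*K_*|\le(s+1)\log n+o(\log n),\qquad Q_*\le\|\varepsilon\|^2+\|\mu\|^2/g_*,\tag{13}$$
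where $\|\mu\|^2/g_*=O(\log n)$. Thus $\log c_*^\circ(t)\ge n\varphi(t)-o(n)$, and the marginal likelihood of $\gamma^*$ is at least $e^{n\mathcal I-o(n)}$.

The projection $\Pi$ depends only on $X_\gamma$ and has rank at most $q+1$. So (G2) and (M2) give
$$Q_\gamma\ge\|(I-\Pi)z\|^2\ge n\{\sigma_\gamma^2-o(1)\}$$
uniformly. As in Lemma 2, models with $\gamma\not\supseteq\gamma^*$, and values with $|t-t_0|>\eta$, are exponentially negligible.

Now let $\gamma\supsetneq\gamma^*$, $k=q-s$ and $|t-t_0|\le\eta$. Then
$$Q_\gamma=\|\varepsilon\|^2-\|\Pi\varepsilon\|^2+(\Pi z)'(I+gK)^{-1}\Pi z.\tag{14}$$
We claim that, uniformly,
$$\log\frac{c_\gamma^\circ(t)}{c_*^\circ(t)}\le\frac{1+t}2\|\Pi\varepsilon\|^2-0.04\,k\log n.\tag{15}$$
Lemma 1(b) gives $g\ge n^{0.09}$, so $\frac12\log|I+gK|\ge0.045\,q\log n$. With (13) and (14), this proves (15) when $k$ exceeds a constant $k_0$.

For $k\le k_0$ we have $\bar h_*\le\bar h\le C\log n/n$. Multiplying the rows of $X_\gamma$ by independent random signs preserves both $u$ and the law of $X_\gamma$. Hoeffding's inequality for each coordinate of $Hu$ in an orthonormal basis then gives $\|Hu\|^2\le C\bar h\log n=o(1)$ uniformly. Since $\|u\|^2=n\bar h-q\to\infty$,
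$$\log|I+gK|\ge(q+1)\log(1+g)=(q+1)\log n-o(\log n).$$
By Cauchy–Schwarz and $g\le g_*$, the last term of (14) is at least
$$\frac{(\mu'z)^2}{\mu'(I+gK)\mu}\ge\{1-o(1)\}\frac{\|\mu\|^2}{g}\ge\frac{\|\mu\|^2}{g_*}-o(\log n).$$
Together with (13), these prove (15) for $k\le k_0$.

Finally, $\varepsilon=\sigma e+(z-Z)$, so (M2) gives
$$(1+t)\|\Pi\varepsilon\|^2\le(1+C\eta)\|\Pi e\|^2+o(\log n).$$
By (G2), $\|\Pi e\|^2\le Ck\log n$ uniformly. For small $\eta$, the right side of (15) is therefore at most $\frac{1-\eta}2\|\Pi e\|^2-0.03\,k\log n$. This bound is free of $t$, and its exponential has expectation at most $\eta^{-(q+1)/2}n^{-0.03k}$.

The supersets of size $q$ have total prior weight at most $\binom qs\pi(\gamma^*)$. Since
$$\sum_{k\ge1}\binom{s+k}{s}\eta^{-(s+k+1)/2}n^{-0.03k}\to0,$$
Markov's inequality shows that their posterior odds against $\gamma^*$ tend to zero. ∎
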